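\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\liek}{\mathfrak{k}}
\newcommand{\Oh}{\widehat{\mathcal{O}}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\varepsilon}
\newcommand{\sx}{\langle}
\newcommand{\xs}{\rangle}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ml}{\operatorname{Max}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\U}{\operatorname{U}}
\newcommand{\Symp}{\operatorname{Sp}}
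\newcommand{\Spin}{\operatorname{Spin}}

\begin{document}

\title{Exposed faces characterize irreducible polar representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An orbitope is the convex hull of an orbit of a compact linear group. The orbitopes of a polar representation of a connected group are known to have only exposed faces, and even to be spectrahedra. We prove the converse for irreducible representations: every non-polar irreducible representation of a compact connected Lie group has an orbitope with a non-exposed face, and an open set of vectors whose orbitopes are not spectrahedra. We also determine all representations of $\SO(n)$, $n\geq 9$, irreducible or not, whose orbitopes are all spectrahedra.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $V$ be an orthogonal representation of a compact Lie group $K$. The \emph{orbitope} of $x\in V$ is the convex set $\Oh_x:=\conv(K\cdot x)$. Sanyal, Sottile and Sturmfels \cite{SSS} organized the study of these sets around ten questions. Question 1 asks when all faces of an orbitope are exposed. Question 8 asks which $\SO(n)$-orbitopes are \emph{spectrahedra}, i.e.\ solution sets of linear matrix inequalities. The two are related, since every face of a spectrahedron is exposed.

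The main positive results concern \emph{polar} representations, those in which some linear subspace meets every orbit and always does so orthogonally. Biliotti, Ghigi and Heinzner \cite{BGH} described the faces of polar orbitopes of connected groups and proved that all of them are exposed. Kobert and Scheiderer \cite{KS} then showed that these orbitopes are spectrahedra. The description of the faces was extended to invariant convex sets in \cite{BGH2} and to representations of nontrivial copolarity by Shi \cite{Shi}. The negative results known to us concern particular families. For instance, the four-dimensional Barvinok--Novik orbitope has non-exposed edges, and the Grassmann orbitope of $3$-planes in $\R^6$ is not a spectrahedron \cite[\S 2.1 and Thm.~7.6]{SSS}.

The purpose of this paper is to show that, among irreducible representations, the theorems of \cite{BGH} and \cite{KS} hold in no other case.

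\begin{teo}\label{main}
Let $V$ be an irreducible real representation of a compact connected Lie group $K$. The following conditions are equivalent.
\begin{enumerate}
\item $V$ is polar.
\item Every orbitope in $V$ is a spectrahedron.
\item Every face of every orbitope in $V$ is exposed.
\end{enumerate}
\end{teo}

The new implication is (c)$\Rightarrow$(a). By Dadok's theorem \cite{Dadok}, it says that condition (c) forces the orbits to be those of the isotropy representation of a symmetric space. Thus the two questions above, asked for all the orbitopes of a representation at once, have the same answer for every irreducible representation of a connected group. Moreover the failure of (b) is never confined to special orbits.

\begin{teo}\label{main-2}
If $V$ is irreducible and not polar, there is a nonempty open set of vectors $x\in V$ such that $\Oh_x$ is not a spectrahedron.
\end{teo}

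Two earlier characterizations are close in spirit. Gichev \cite{Gichev} proved that a connected group is polar exactly when its orbitopes are closed under Minkowski addition. Gorodski and Thorbergsson \cite{GT} classified the irreducible representations all of whose orbits are taut, and found three non-polar families. By Theorem \ref{main} even these families contain non-exposed faces.

The proof goes as follows. If $x$ is close to $a$ and lies in the normal space to $K\cdot a$, then the orbit of $x$ under the stabilizer of $a$ spans a face of $\Oh_x$. Repeating this inside the normal space gives a smaller face. A functional exposing the smaller face has to be critical along the whole group $K$, and this can force it to be constant on too large a set (\S\ref{slices}). Applied to weight vectors, the argument gives an obstruction that can be read off from the root system (\S\ref{weights}). This obstruction bounds Dadok's invariant of the highest weight and then removes nearly all the remaining non-polar representations. The scheme of bounding this invariant and inspecting what is left is borrowed from \cite{Dadok} and \cite{GT}. Four families need separate geometric arguments, given in \S\ref{special}. The theorems are proved in \S\ref{proof} and \S\ref{proof-2}.

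In the last section we discuss reducible representations and settle the case of $\SO(n)$, $n\geq 9$.

\section{Preliminaries}

\subsection{Convex geometry}

A \emph{face} of a compact convex set $C\subset V$ is a convex subset that contains every segment of $C$ whose relative interior it meets. The set $F_\beta(C)$ where $\sx\beta,\cdot\xs$ attains its maximum is a face, and such faces are called \emph{exposed}. A face of a face is a face. Each face of $\Oh_x$ is the convex hull of the points of $K\cdot x$ that it contains. We write $\ml(\beta):=F_\beta(\Oh_x)\cap K\cdot x$. The stabilizer of $a$ is denoted by $K_a$ and its Lie algebra by $\liek_a$. We call a representation \emph{facially exposed} if it satisfies condition (c) of Theorem \ref{main}.

\begin{lemma}\label{first}
Let $F=F_\beta(\Oh_x)$.
\begin{enumerate}
\item If $y,y'\in F$, then $\beta\perp y-y'$ and $\beta\perp\liek\cdot y$.
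\item If a closed subgroup $S\subset K$ preserves $F$, then $\beta$ can be chosen in the fixed space $V^S$.
\end{enumerate}
\end{lemma}
\begin{proof}
The points of $\ml(\beta)$ are critical for $\sx\beta,\cdot\xs$ on the orbit, so (a) follows by linearity. Every vector $s\beta$ with $s\in S$ exposes $F$, hence so does their average.
\end{proof}

\subsection{Weights and height}

From now on $K$ is connected and $V$ is irreducible and nontrivial, unless we say otherwise. Only the orbits matter, so we assume that $\liek$ acts faithfully and we pass freely to finite covers of $K$.

If $V\otimes\C$ is irreducible, we set $E:=V\otimes\C$, we let $\rho:E\to V$ be the real part, and we say that $E$ is \emph{real}. Otherwise $V$ is itself an irreducible complex module $E$ and $\rho$ is the identity. In that case $E$ is \emph{quaternionic} if it is self-dual and \emph{complex} if it is not. The centre of $\liek$ has dimension at most one, and it is zero unless $E$ is complex.

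Fix a maximal torus $T$ with root system $\Delta$. Choose root vectors with $X_{-\al}=X_\al^*$, so that $zX_{-\al}-\bar zX_\al\in\liek$ for $z\in\C$. Let $E_\nu$ be the weight spaces and set $V_\nu:=\rho(E_\nu)$. Then
\begin{equation}\label{orth}
V_\nu\perp V_{\nu'}\quad\text{unless $\nu=\nu'$, or $E$ is real and $\nu=-\nu'$.}
\end{equation}
Let $\la$ be the highest weight and $v_\la$ a highest weight vector.

Take the highest root of each simple factor, pass to the roots orthogonal to these, and repeat. This produces Kostant's cascade $\ga_1,\dots,\ga_l$. These positive roots are pairwise orthogonal, no $\ga_i\pm\ga_j$ is a root, and the product of their reflections is the longest element $w_0$ of the Weyl group \cite{Kostant}. Hence
\[
\la-w_0\la=\sum_i n_i\ga_i,\qquad n_i:=\sx\la,\ga_i^\vee\xs\geq0 .
\]
The number $k(\la):=\sum n_i$ is the invariant used by Dadok \cite{Dadok}. We call it the \emph{height} of $E$. It is the sum of the heights of the simple factors, each of which is positive. The following facts are well known.

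\begin{lemma}\label{cascade}
\begin{enumerate}
\item An integral combination of the $\ga_i$ is a root only if it is one of the $\pm\ga_i$.
\item Under the commuting subalgebras $\mathfrak{sl}_2(\ga_i)$ the vector $v_\la$ generates the module $\bigotimes_i S^{n_i}\C^2$.
\item $E$ is self-dual if and only if $\la$ is in the span of the $\ga_i$. In that case $2\la=\sum n_i\ga_i$, and $E$ is real for even height and quaternionic for odd height.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\delta=\sum c_i\ga_i$ is a root, then $2c_i=\sx\delta,\ga_i^\vee\xs$, so $|c_i|\leq1$. If $c_i\neq0$ and $\delta\neq\pm\ga_i$, then $\delta-c_i\ga_i$ is again a root. Iterating we would reach a root $\pm\ga_i\pm\ga_j$. This proves (a). Part (b) holds because each $X_{\ga_i}$ kills $v_\la$. Self-duality means $w_0\la=-\la$. When it holds, the module in (b) contains the lowest weight vector of $E$. So the invariant bilinear form of $E$ is nonzero on that module and has symmetry $(-1)^{k(\la)}$.
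\end{proof}

\subsection{Representations of small height}

We use the coordinates and numbering of \cite{Bourbaki} and omit trailing zeros. The highest root of a simple algebra is denoted by $\theta$. Writing out the cascade gives
\begin{gather*}
A_n:\ k(\omega_i)=\min(i,n+1-i),\qquad C_n:\ k(\la)=\sum_i\la_i,\\
B_n:\ k(\la)=2\sum_{i\text{ odd}}\la_i,\qquad D_n:\ k(\la)=2\sum_{i\text{ odd},\,i<n}\la_i .
\end{gather*}
The heights of the fundamental weights of the exceptional algebras are
\begin{gather*}
G_2:(2,2),\qquad F_4:(2,6,4,2),\qquad E_6:(2,2,4,6,4,2),\\
E_7:(2,5,6,8,7,4,3),\qquad E_8:(4,8,10,14,12,8,6,2).
\end{gather*}
Since $k$ is linear, one reads off the following lists. We use the identifications $C_1=A_1$, $B_2=C_2$ and $A_3=D_3$.

\begin{lemma}\label{lists}
Let $K$ be simple. Up to automorphisms of $\liek$, the representations of the indicated kinds are as follows.
\begin{enumerate}
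\item Height $1$: the standard representations of $\SU(n)$ and $\Symp(n)$.
\item Height $2$, complex: $S^2\C^n$ $(n\geq3)$ and $\Lambda^2\C^n$ $(n\geq5)$ for $\SU(n)$, $\C^{16}$ for $\Spin(10)$, and $\C^{27}$ for $E_6$.
\item Height $2$, real: those where $\la$ is a root, the standard representation of $\SO(n)$, and the spin representations of $B_3$ and $B_4$.
\item Height $3$, quaternionic: $(3)$, $(2,1)$, $(1,1,1)$ for $C_n$; $\omega_3$ for $A_5$; $\frac12(1,\dots,1)$ for $B_5,B_6,D_6$; $\omega_7$ for $E_7$.
\item Height $4$, real: $2\theta$ in every type, and
\begin{itemize}
\item $\omega_2+\omega_{n-1}$ for $A_n$ $(n\geq4)$, and $\omega_4$ for $A_7$;
\item $(2)$ and $(2,1)$ for $B_n,D_n$ $(n\geq3)$;
\item $(1,1,1)$ for $B_n$ $(n\geq3)$ and $D_n$ $(n\geq4)$, and $(1,1,1,1)$ for $B_n,D_n$ $(n\geq4)$;
\item $\frac12(3,1,\dots,1)$ and $\frac12(3,3,1,\dots,1)$ for $B_3,B_4$;
\item $\frac12(1,\dots,1)$ for $B_7,B_8,D_8$;
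\item $(3,1)$, $(2,2)$, $(2,1,1)$, $(1,1,1,1)$ for $C_n$;
\item $2\omega_1$, $\omega_1+\omega_2$ for $G_2$, and $(2)$, $(2,1)$, $\frac12(3,1,1,1)$ for $F_4$;
\item $\omega_1+\omega_6$ for $E_6$, $\omega_6$ for $E_7$, and $\omega_1$ for $E_8$.
\end{itemize}
\end{enumerate}
\end{lemma}

The real representations of height $2$ are those in (c) and those of $\Symp(p)\times\Symp(q)$ on $\C^{2p}\otimes\C^{2q}$. Among them, we say that $\SO(n)$ on $\C^n$ $(n\geq3)$, $G_2$ on $\C^7$ and $\Spin(7)$ on $\C^8$ are of \emph{vector type}. We also single out five entries of (d):
\begin{equation}\label{five}
(A_1,3\omega_1),\quad(C_3,\omega_3),\quad(A_5,\omega_3),\quad(D_6,\omega_6),\quad(E_7,\omega_7).
\end{equation}

\subsection{Polar representations}\label{polar}

The representations below are polar. Each is the isotropy representation of a symmetric space or has the same orbits as one, see \cite{Dadok,EH}.
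\begin{itemize}
\item[(P1)] All those of height at most $1$, and all real ones of height $2$.
\item[(P2)] $\U(1)\times K''$ on $\C\otimes E''$, where $E''$ is of vector type, or is listed in Lemma \ref{lists}(b), or is $\C^p\otimes\C^q$ for $\SU(p)\times\SU(q)$.
\item[(P3)] $\SU(p)\times\SU(q)$ on $\C^p\otimes\C^q$ for $p\neq q$, $\SU(n)$ on $\Lambda^2\C^n$ for $n$ odd, and $\Spin(10)$ on $\C^{16}$.
\item[(P4)] $\SO(n)$ on the traceless symmetric matrices $S^2_0\R^n$, and $(A_7,\omega_4)$, $(C_4,\omega_4)$, $(D_8,\omega_8)$.
\item[(P5)] $\SO(p)\times\SO(q)$ on $\R^p\otimes\R^q$, $\SO(3)\times\Spin(7)$ on $\R^3\otimes\R^8$, and $\Symp(1)\times K''$ with $E=\C^2\otimes E''$ and $E''$ in \eqref{five}.
\end{itemize}

\section{Face structure}

\subsection{Faces from normal spaces}\label{slices}

In this subsection $K$ is any compact Lie group and $V$ is any orthogonal representation. Passing to stabilizers and normal spaces in order to study faces is also the method of \cite{BGH} and \cite{Shi}.

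\begin{lemma}\label{slice}
Let $a\in V$ and $x=a+v$, where $v\perp\liek\cdot a$ is small enough. Then $\sx a,gx\xs\leq\sx a,x\xs$ for $g\in K$, with equality if and only if $g\in K_a$. In particular $\conv(K_a\cdot x)$ is a face of $\Oh_x$.
\end{lemma}
\begin{proof}
By the tubular neighbourhood theorem, $a$ is the unique point of $K\cdot a$ nearest to $x$. Moreover $|x-g^{-1}a|^2=|x|^2+|a|^2-2\sx a,gx\xs$.
\end{proof}

\begin{prop}\label{two-step}
Let $a,b,u\in V$, let $S\subset K_a\cap K_b$ be a closed subgroup, and let $t\in K_a$ satisfy $tb\neq b$. Assume that
\begin{enumerate}
\item $b,u\perp\liek\cdot a$, \ $u\perp\liek_a\cdot b$ \ and \ $u\perp V^S$;
\item every $\beta\in V^S$ orthogonal to $\liek\cdot u$ is orthogonal to $tb-b$ and to $tu$.
\end{enumerate}
Then $V$ is not facially exposed.
\end{prop}
\begin{proof}
Set $H:=K_a\cap K_b$ and $v:=b+\eta u$. For small $\eta>0$ we can apply Lemma \ref{slice} to the group $K_a$ and the point $b$. It shows that $\conv(H\cdot v)$ is a face of $\conv(K_a\cdot v)$ which does not contain $tv$. Set $x:=a+\eps v$. For small $\eps>0$ the same lemma shows that $F:=\conv(H\cdot x)$ is a face of $\Oh_x$, and $tx\notin F$.

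Suppose that $F=F_\beta(\Oh_x)$. By Lemma \ref{first} we may take $\beta\in V^S$. The face $F$ contains $x$ and its $S$-average $a+\eps b$. Their difference is $\eps\eta u$, so $\beta\perp\liek\cdot u$. By the assumptions $\beta$ is orthogonal to $tb-b$, $tu$ and $u$, hence to $tx-x$. Therefore $tx\in F$, a contradiction.
\end{proof}

The second criterion abstracts the behaviour of the triangles in the Barvinok--Novik orbitope.

\begin{prop}\label{plane}
Let $P\perp\liek\cdot a$ be a $2$-plane with $\xi P=P$ for some $\xi\in\liek$, and let $u\in P$. Assume that some face of $\conv(K_a\cdot u)$ contains two distinct points of $P$ but does not contain $u$. Then $V$ is not facially exposed.
\end{prop}
\begin{proof}
Let $F'$ be this face and let $d$ be the difference of the two points. For small $\eps>0$ and $x=a+\eps u$, the set $F:=a+\eps F'$ is a face of $\Oh_x$ and $x\notin F$. If $\beta$ exposes $F$, then $\beta$ is orthogonal to $d$ and to $\xi d$ by Lemma \ref{first}. These two vectors span $P$, because $\xi$ is skew. So $\sx\beta,\cdot\xs$ is constant on $a+P$ and $x\in F$, a contradiction.
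\end{proof}

\subsection{Faces and weights}\label{weights}

In the next definition and proposition, $\la$ may be any Weyl conjugate of the highest weight. Call a root $\delta$ \emph{active} if $\sx\delta,\la\xs\neq0$ and, when $E$ is real, $2\la\pm\delta\notin\Delta\cup\{0\}$.

\begin{defin}
A \emph{test pair} consists of a weight $\mu$ and an active root $\al$ such that, with $\ka:=\mu+\al$,
\begin{itemize}
\item[(T1)] $X_{-\al}E_\ka\neq0$;
\item[(T2)] $\mu\notin\Z\la$ and $2\al\notin\Z\la+\Z\mu$;
\item[(T3)] $\mu-\la$ and $\ka-\la$ are not roots;
\item[(T4)] if $E$ is real, then $\mu+\la$ and $\ka+\la$ are not roots, and $\mu+\ka$ is either not a root or an active root.
\end{itemize}
\end{defin}

Condition (T1) holds whenever $\sx\mu,\al\xs<0$, since $X_\al$ is then injective on $E_\mu$.

\begin{prop}\label{test}
If there is a test pair, then $V$ is not facially exposed.
\end{prop}
\begin{proof}
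Choose $v_\ka\in E_\ka$ with $v_\mu:=X_{-\al}v_\ka\neq0$, and set
\[
a:=\rho(v_\la),\qquad b:=\rho(v_\mu),\qquad u:=\rho(v_\ka).
\]
Let $\Lambda:=\Z\la+\Z\mu$ and let $S\subset T$ be the common kernel of the characters $\la$ and $\mu$. The characters that are trivial on $S$ are exactly those in $\Lambda$, so $V^S=\sum_{\nu\in\Lambda}V_\nu$. Since $\mu\notin\Z\la$, there is $t\in T$ on which $\la$ is trivial and $\mu$ is not. Then $ta=a$ and $tb\neq b$. We check the hypotheses of Proposition \ref{two-step}.

By (T2) we have $\ka\notin\Lambda$, so $u$ and $tu$ are orthogonal to $V^S$. The space $\liek\cdot a$ lies in $V_\la+\sum_{\delta\in\Delta}V_{\la+\delta}$. By \eqref{orth} and (T2)--(T4) it is orthogonal to $b$ and $u$.

Let $\xi=\xi_0+\sum_\delta c_\delta X_\delta\in\liek_a$, where $\xi_0\in\mathfrak t$ and $c_{-\delta}=-\bar c_\delta$. We claim that $c_\delta=0$ if $\delta$ is active. We may assume $\sx\delta,\la\xs<0$, so that $X_\delta v_\la\neq0$. The component of $\xi a=0$ in $E_{\la+\delta}$ is a positive multiple of $c_\delta X_\delta v_\la$. Indeed, in the real case $\xi\bar v_\la$ does not contribute, because $2\la+\delta\notin\Delta\cup\{0\}$. This proves the claim. By \eqref{orth} the product $\sx\xi b,u\xs$ involves only $c_\al$ and, in the real case, $c_{-\mu-\ka}$. So it vanishes, and $u\perp\liek_a\cdot b$.

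Finally, for $z\in\C$ we have
\[
(zX_{-\al}-\bar zX_\al)u=\rho(zv_\mu)-\rho(\bar zX_\al v_\ka).
\]
The last term lies in $V_{\mu+2\al}$, which is orthogonal to $V^S$ by (T2). Thus a vector $\beta\in V^S$ orthogonal to $\liek\cdot u$ is orthogonal to $\rho(\C v_\mu)$. This plane contains $tb-b$.
\end{proof}

The next three lemmas produce test pairs.

\begin{lemma}\label{height}
There is a test pair if $E$ is complex of height at least $3$. There is also one if $E$ is self-dual of height at least $5$ and at least two of the $n_i$ are nonzero.
\end{lemma}
\begin{proof}
Choose integers $0\leq m_i\leq n_i$ with $\sum m_i=3$. In the self-dual case we also require $m_j=0$ for some $j$ with $n_j>0$. This is possible, since removing the smallest nonzero $n_j$ leaves a sum of at least $3$. In both cases $\la$ is not in the span of the $\ga_i$ with $m_i>0$. Set $\sigma:=\sum m_i\ga_i$ and $\mu:=\la-\sigma$, and let $\al$ be some $\ga_i$ with $m_i>0$.

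Lemma \ref{cascade}(b) gives (T1), and clearly $\mu\notin\Z\la$. If $2\al=p\la+q\sigma$ with $p,q\in\Z$, then $p=0$, and adding up the coefficients gives $2=3q$. So (T2) holds. The coefficients of $\mu-\la$ and $\ka-\la$ add up to $-3$ and $-2$, so (T3) follows from Lemma \ref{cascade}(a).

If $E$ is real, then $k(\la)\geq6$. The coefficients of each of $\mu+\la$, $\ka+\la$ and $2\la\pm\ga_j$ add up to at least $3$, so none of these vectors lies in $\Delta\cup\{0\}$. In particular the roots $\pm\ga_j$ with $n_j>0$ are active. If $\mu+\ka$ is a root, it is one of them.
\end{proof}

\begin{table}[ht]
\small
\[
\begin{array}{r|l|l|l|l}
&\text{type}&\la&\mu&\al\\ \hline
1&\text{rank}\geq3,\ \text{not }C_n&c(1,-1,0,0),\ c\geq2&c(1,0,-1,0)&(-1,0,0,1)\\
2&A_2&c(1,0,-1),\ c\geq3&\la-c\al&(1,-1,0)\\
3&A_2&(2,0,-2)&(-1,2,-1)&(1,-1,0)\\
4&C_n,\ n\geq2&(m),\ m\geq3&\la-m\al&(1,-1)\\
5&G_2&c\theta,\ c\geq2&\la-3c\al&\al_1+\al_2\\ \hline
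6&C_n,\ n\geq2&(2,1)&\la-3\al&(1,1)\\
7&C_n,\ n\geq4&(1,1,1)&(1,-1,-1)&(-1,0,0,1)\\
8&B_n,\ 5\leq n\leq8&\frac12(1,\dots,1)&\la-(0,0,1,1,1)&(-1)\\
9&\text{see the proof}&(1,1,-1,-1,0)&(1,-1,1,-1,0)&(-1,0,0,0,1)\\
10&B_n,D_n,\ n\geq3;\ F_4&(2,1)&(0,1,2)&(1,-1)\\
11&B_n,\ n\geq3&(1,1,1)&(1,1,-1)&(-1)\\
12&D_n,\ n\geq4&(1,1,1)&(1,1,-1)&(-1,0,0,1)\\
13&B_n,\ n\geq4&(1,1,1,1)&(1,1,-1,-1)&(-1)\\
14&B_3,B_4,F_4&\frac12(3,1,\dots,1)&\la-(2,2)&(1)\\
15&B_3,B_4&\frac12(3,3,1,\dots,1)&\la-3\al&(1)\\
16&C_n,\ n\geq2&(3,1)&\la-4\al&(1,1)\\
17&C_n,\ n\geq3&(2,1,1)&\la-3\al&(1,1)\\
18&C_n,\ n\geq3&(2,2)&(2,0,2)&(-2)\\
19&F_4&(2)&(1,1,1,1)&(-1,-1)\\
20&G_2&\omega_1+\omega_2&\la-4\al&\al_1+\al_2
\end{array}
\]
\caption{Test pairs for simple groups.}\label{table}
\end{table}

\begin{lemma}\label{simple}
Let $K$ be simple and $E$ self-dual. There is a test pair in each of the following cases.
\begin{enumerate}
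\item $K$ has rank at least $2$, $\la$ is a multiple of $\theta$, and $k(\la)\geq3$.
\item $E$ has height $3$ and is not in \eqref{five}.
\item $E$ has height $4$, is not in {\rm(P4)}, and is not $(G_2,2\omega_1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The pairs are given in Table \ref{table}. In row 1 the coordinates refer to a subsystem $\{e_i-e_j\}$ of type $A_3$ consisting of long roots. Rows 1--5 cover (a), since a non-integral multiple of $\theta$ is a weight only in type $C$.

In row 9 the coordinates refer to a subsystem of type $A_4$. This row covers $\omega_2+\omega_{n-1}$ for $A_n$ with $n\geq4$, and $(1,1,1,1)$ for $C_n$ and $D_n$ with $n\geq5$. It also covers the last line of Lemma \ref{lists}(e), because the vectors of square length $4$ in the root lattice of $E_6$, $E_7$ or $E_8$ form a single Weyl orbit.

Comparing with Lemma \ref{lists}, the entries of height $3$ missing from the table are those of \eqref{five}. The missing entries of height $4$ are $(G_2,2\omega_1)$ and those of (P4). Here $S^2_0\R^n$ appears as $(2)$ for $B$ and $D$, as $2\theta$ for $A_1$, as $(2,2)$ for $C_2$, and by triality as $(1,1,1,1)$ for $D_4$.

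It remains to verify the rows. Except in row 3, $\mu$ is a Weyl conjugate of $\la$. In row 3 it is conjugate to the weight $\la-(0,1,-1)$. In all rows $\sx\mu,\al\xs<0$ and $\sx\la,\al\xs\neq0$. Condition (T2) holds for one of three reasons. In row 3 we have $2\al=\frac12\la-\mu$. In the rows where $\mu=\la-m\al$ with $m\geq3$, the lattice $\Z\la+\Z\mu$ has basis $\la,m\al$. In the other rows $\la,\mu,\al$ are linearly independent. Finally, by direct computation, $\mu-\la$ and $\ka-\la$ are longer than every root. When $E$ is real, so are $\mu+\la$, $\ka+\la$, $\mu+\ka$ and $2\la\pm\al$.
\end{proof}

\begin{lemma}\label{product}
Let $K=K'\times K''$ and $E=E'\otimes E''$, with both factors nontrivial; $K'$ may be a circle. There is a test pair in each of the following cases.
\begin{enumerate}
\item $E''$ has a test pair.
\item $E''$ is real of height $2$ and not of vector type.
\item $E'$ is the standard module of $\Symp(p)$, $p\geq2$, and $E''$ is self-dual of height at least $2$.
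\item $E'$ is the standard module of $\Symp(p)$, $p\geq2$, and $E''$ is complex of height $1$.
\item $E''$ is $\C^7$ for $G_2$ or $\C^8$ for $\Spin(7)$, and $E'$ is either the standard module of $\Symp(1)$ or of vector type with $\dim E'\geq4$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write weights as pairs, so that $\la=(\la',\la'')$. Call a pair \emph{mixed} if both entries are nonzero. A mixed pair is not a root.

(a) If $(\mu'',\al)$ is a test pair for $E''$, take $\mu=(\la',\mu'')$ and the same $\al$. Conditions (T1)--(T3) are inherited. By (T2) for $E''$, the vectors in (T4) and $2\la\pm\al$ are mixed.

In each of the other cases we choose $\mu$ and $\al$ with $\sx\mu,\al\xs<0$, with $\sx\la,\al\xs\neq0$, and with $\la,\mu,\al$ linearly independent. This gives (T1) and (T2).

(b) There is a root $\al$ of $K''$, not proportional to $\la''$, such that $\sx\al,\la''\xs>0$ and $2\la''-\al$ is not a root. If $\la''$ is a long root in rank at least $2$, take any other root at an acute angle with it. If $\la''$ is a short root of $C_n$ $(n\geq3)$ or $F_4$, take a short root at angle $\pi/3$. For the spin module of $B_4$ take $e_1$. For $\Symp(p)\times\Symp(q)$ with $q\geq2$ take the root $e_1-e_2$ of $\Symp(q)$. Now set $\mu=(\la',-\la'')$. Then $\la-\ka=2\la''-\al$ is not a root, and neither is $\la-\mu=2\la''$, by Lemma \ref{cascade}. If $E$ is real, so is $E'$, and $\mu+\la=2\la'$ is not a root by the same lemma. The vectors $\ka+\la$, $\mu+\ka$ and $2\la\pm\al$ are mixed.

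(c) In the cascade of $K''$ choose $\sigma=\sum m_i\ga_i$ with $0\leq m_i\leq n_i$ and $\sum m_i=2$. Take $\mu=(e_1,\la''-\sigma)$ and the root $\al=e_2-e_1$ of $K'$. Then $\la-\mu=\sigma$ is not a root and $\ka-\la$ is mixed. If $E$ is real, then $k(\la'')$ is odd, so $2\la''\neq\sigma,2\sigma$. Hence the vectors in (T4) and $2\la\pm\al$ are mixed.

(d) The weights $\la''$ and $w_0\la''$ are independent. Take $\mu=(e_2,w_0\la'')$ and $\al=-e_1-e_2$. Both vectors in (T3) are mixed, and $E$ is not real.

(e) For $G_2$ let $\mu''$ be a short root at angle $\pi/3$ with $\la''$, and let $\al=-\mu''$. For $\Spin(7)$ let $\mu''=\frac12(1,1,-1)$ and $\al=-e_1$. If $K'=\Symp(1)$, take $\mu=(-\la',\mu'')$. Then $E$ is quaternionic and the vectors in (T3) are mixed. Otherwise take $\mu=(\mu',\mu'')$, where $\mu'$ is a weight of $E'$ independent of $\la'$. Then the vectors in (T3) and (T4), and $2\la\pm\al$, are all mixed.
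\end{proof}

\subsection{Four special families}\label{special}

\begin{prop}\label{rank-one}
If $K=\SU(2)$ and $E=S^m\C^2$ with $m\geq5$, then $V$ is not facially exposed.
\end{prop}
\begin{proof}
If $m$ is odd, $V$ is the space of binary forms of degree $m$ in $z,w$. Take $a=z^m$ and $P=\C z^{m-2}w^2$. The stabilizer $K_a$ is the cyclic subgroup of $T$ of order $m$. It acts faithfully on $P$, because $m-4$ is prime to $m$.

If $m=2l$, then $V$ is the space of harmonic polynomials of degree $l\geq3$ on $\R^3$. Take $a=\operatorname{Re}(x_1+ix_2)^l$. Let $P$ be the plane on which the rotations about the $x_3$-axis have weights $\pm1$. The stabilizer of $a$ in $\SO(3)$ preserves this axis and is dihedral of order $2l$. So it preserves $P$, and its nonzero orbits there have at least $l$ points. The space $\liek\cdot a$ involves only the weights $\pm l$ and $\pm(l-1)$.

In both cases $P\perp\liek\cdot a$, the torus rotates $P$, and $\conv(K_a\cdot u)$ is a polygon with at least three vertices for $0\neq u\in P$. Apply Proposition \ref{plane} to an edge that does not contain $u$.
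\end{proof}

\begin{prop}\label{cubic}
If $E$ is in \eqref{five}, or $E=\C^2\otimes\C^n$ for $\Symp(1)\times\SO(n)$ with $n\geq3$, then $V$ is not facially exposed.
\end{prop}
\begin{proof}
These modules are quaternionic of height $3$. For each of them there is $h\in i\mathfrak t$ such that $\delta(h)=1$ for all roots $\delta$ with $\sx\delta,\la\xs>0$. Indeed, in each simple factor $\la$ is a multiple of a fundamental weight whose simple root has coefficient $1$ in $\theta$. From $2\la=\sum n_i\ga_i$ we get $\la(h)=3/2$.

Set $a:=v_\la$. Its image $w$ under the quaternionic structure is a lowest weight vector fixed by $K_a$. Let $\mathfrak n$ be the span of the $X_\delta$ with $\sx\delta,\la\xs>0$. This is the nilradical of the stabilizer of the line $\C a$ in $\liek^\C$, so $K_a$ normalizes it. The map $X\mapsto Xw$ is a $K_a$-equivariant isomorphism of $\mathfrak n$ onto a subspace $Q\subset V$. The element $h$ acts on $Q$ as $-1/2$, while $\liek\cdot a$ lies in its eigenspaces for $3/2$ and $1/2$. Hence $Q\perp\liek\cdot a$.

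Consider the $K_a$-invariant real cubic form $f(Xw):=\sx X^3w,a\xs$ on $Q$. By Lemma \ref{cascade}(b) it is nonzero when $X$ is a suitable complex multiple of $\sum_{n_i>0}X_{\ga_i}$. Rescale $f$ so that its maximum on the unit sphere is $1$. Then $|f(y)|\leq|y|^3$ on $Q$. Let $u$ be a maximum point, let $u'\in K_a\cdot u$, and set $c:=\sx u,u'\xs$. The symmetric trilinear form of $f$ satisfies $f(u,u,\cdot)=\sx u,\cdot\xs$ and $f(u',u',\cdot)=\sx u',\cdot\xs$. Therefore
\[
|2+6c|=|f(u+u')|\leq|u+u'|^3=(2+2c)^{3/2}.
\]
For $c<-1/2$ the left side exceeds $1$ and the right side is less than $1$. Hence $c\geq-1/2$.

The element $g:=\exp(4\pi ih/3)$ fixes $a$ and acts on $Q$ as $e^{-2\pi i/3}$. So $gu$ and $g^2u$ attain the bound $c=-1/2$. They lie in the face of $\conv(K_a\cdot u)$ exposed by $-u$, and $u$ does not. Apply Proposition \ref{plane} with $P=\C u$ and $\xi=ih$.
\end{proof}

The next family consists of the semisimple parts of the isotropy representations of irreducible tube domains of rank at least $3$. It also occurs in the classification of Gorodski and Lytchak \cite{GL}.

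\begin{prop}\label{tube}
Let $r\geq3$. The representations of $\SU(r)$ on $S^2\C^r$, of $\SU(r)\times\SU(r)$ on $\C^r\otimes\C^r$, of $\SU(2r)$ on $\Lambda^2\C^{2r}$, and of $E_6$ on $\C^{27}$ are not facially exposed.
\end{prop}
\begin{proof}
We use the following standard description \cite[Ch.~IV, V and X]{FK}. We have $V=J\oplus iJ$, where $J$ is the Jordan algebra of Hermitian $r\times r$ matrices over $\R$, $\C$, $\mathbb H$, or $\mathbb O$ (with $r=3$ in the last case). The scalar product is $\operatorname{Re}\operatorname{tr}(y\bar y')$. Let $e$ be the unit, $J_0$ the traceless part, and $L$ the Jordan multiplication. Then $\liek=\operatorname{Der}(J)\oplus iL(J_0)$. In particular complex conjugation normalizes $K$, and $\liek\cdot e=iJ_0$. The group $K$ preserves the determinant and the singular values. For a Jordan frame $c_1,\dots,c_r$, the element $\sum z_jc_j$ has determinant $\prod z_j$ and singular values $|z_j|$. Using $K$ one can multiply the $z_j$ by arbitrary phases with product $1$.

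Since $r(1-\cos\frac\pi r)\leq\frac{\pi^2}{2r}<2$, there is $s>1$ such that
\begin{equation}\label{cos}
(s+r-1)\cos\tfrac\pi r>s+r-3.
\end{equation}
Set $x:=sc_1+c_2+\dots+c_{r-1}-c_r$. The orbit $K\cdot x$ is stable under conjugation and contains $e^{i\pi/r}(sc_1+c_2+\dots+c_r)$. So the maximum of $\sx e,\cdot\xs$ on it is at least the left side of \eqref{cos}.

A point $y\in\ml(e)$ is orthogonal to $\liek\cdot e$. Hence $y=p+iqe$ with $p\in J$ and $q\in\R$. Its singular values are $s,1,\dots,1$, so $p\notin\R e$. Moreover $q\neq0$. Otherwise $y\in J$ would have negative determinant, hence a negative eigenvalue, hence trace at most $s+r-3$.

Choose $y\in\ml(e)$ with $|p|$ maximal, and set $F:=F_p(F_e(\Oh_x))$. The points of the orbit in this face are the points of $\ml(e)$ with real part $p$. Both $y$ and $\bar y$ are among them. If $\beta$ exposes $F$, Lemma \ref{first} shows that $\beta$ is orthogonal to $\liek\cdot(y-\bar y)=J_0$. Since $p\notin\R e$, there is $g\in\operatorname{Aut}(J)^0\subset K$ with $gp\neq p$. Then $gy-y=gp-p\in J_0$, so $gy\in F$. But the real part of $gy$ is not $p$. Hence $F$ is not exposed.
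\end{proof}

\begin{prop}\label{G2}
The representations of $G_2\times\SO(3)$ on $\R^7\otimes\R^3$ and of $G_2$ on $S^2_0\R^7$ are not facially exposed.
\end{prop}
\begin{proof}
Write $\R^7=A\oplus B$, with $A$ an associative $3$-plane and $B=A^\perp$. The stabilizer $L\cong\SO(4)$ of $A$ in $G_2$ maps onto $\SO(A)$, and the kernel $\SU(2)$ acts irreducibly on $B$ \cite[\S IV.1]{HL}. The orthogonal complement of $\mathfrak l$ in $\mathfrak g_2$ consists of maps interchanging $A$ and $B$. By restriction we identify it with an $L$-invariant subspace $M\subset\Hom(A,B)$ of dimension $8$.

Let $D:=\operatorname{diag}(1,1,-2)\in\End(A)$. We claim that $MD\not\subset M$. Otherwise $M$ would be stable under right multiplication by all $\SO(A)$-conjugates of $D$. These generate the algebra $\End(A)$, so $\dim M$ would be divisible by $3$. Thus we can choose $u\in\Hom(A,B)$ orthogonal to $M$ but not to $MD$.

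In the first case identify $V$ with $\Hom(A,\R^7)$, let $a$ be the inclusion, and let $b=D$. Then $\liek\cdot a=\mathfrak{so}(A)\oplus M$. In the second case identify $\Hom(A,B)$ with the off-diagonal part of $V$, and let $a=4\operatorname{id}_A\oplus(-3\operatorname{id}_B)$ and $b=D\oplus0$. Then $\liek\cdot a=M$.

In both cases $K_a\cong L$, $a\perp b$, and $\liek_a\cdot b\subset\End(A)$. The group $S:=K_a\cap K_b$ contains $\SU(2)$ and maps onto the stabilizer $\operatorname{O}(2)$ of $D$ in $\SO(A)$. Hence $V^S=\R a\oplus\R b$, and condition (a) of Proposition \ref{two-step} holds. The space $\liek\cdot b$ contains $MD$, so $\liek\cdot u$ is not orthogonal to $b$, while it is orthogonal to $a$. A vector $\beta\in V^S$ orthogonal to $\liek\cdot u$ is therefore a multiple of $a$. So condition (b) holds for any $t\in K_a$ that moves $b$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proof}

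Every orbitope in a polar representation of a compact connected group is a spectrahedron \cite{KS}, and the faces of a spectrahedron are exposed. This gives (a)$\Rightarrow$(b)$\Rightarrow$(c).

Assume that $V$ is facially exposed. By Proposition \ref{test} there is no test pair. If $E$ is self-dual and only one $n_i$ is nonzero, then $K$ is simple and $\la$ is a multiple of $\theta$. In that case Lemma \ref{simple}(a) and Proposition \ref{rank-one} give $k(\la)\leq4$. Together with Lemma \ref{height}, this shows that the height is at most $2$, $3$ or $4$ according as $E$ is complex, quaternionic or real. Apart from (P1), three cases remain.

\smallskip
\emph{$E$ is complex of height $2$.} Let $E''$ be its restriction to the semisimple part of $K$. If $E''$ is self-dual, then it is real and $K$ has a circle factor. By Lemma \ref{product}(b) it is of vector type, so $V$ is in (P2).

If $E''$ is not self-dual, then it is listed in Lemma \ref{lists}(b), or it is a product of two modules of height $1$. In the latter case it is $\C^p\otimes\C^q$ for $\SU(p)\times\SU(q)$, by Lemma \ref{product}(d). If $K$ has a circle factor, $V$ is in (P2). If not, Proposition \ref{tube} leaves only (P3).

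\smallskip
\emph{$E$ is quaternionic of height $3$.} If $K$ is simple, then $E$ is in \eqref{five} by Lemma \ref{simple}(b). If $K$ is not simple, some factor has height $1$. So $E=\C^{2p}\otimes E''$ for $\Symp(p)\times K''$, with $E''$ real of height $2$. Lemma \ref{product}(b), (c) and (e) force $p=1$ and $E''=\C^n$ for $\SO(n)$. Proposition \ref{cubic} excludes both possibilities, so this case does not occur.

\smallskip
\emph{$E$ is real of height $4$.} If $K$ is simple, then $V$ is in (P4) by Lemma \ref{simple}(c) and Proposition \ref{G2}, since $(G_2,2\omega_1)$ is $S^2_0\R^7$.

Suppose that $K$ has two simple factors, of heights $1$ and $3$. The first is $\Symp(1)$ by Lemma \ref{product}(c). The second is in \eqref{five} by Lemmas \ref{product}(a) and \ref{simple}(b). So $V$ is in (P5).

In every other case the simple factors can be grouped so that $E=E'\otimes E''$, with $E'$ and $E''$ real of height $2$. Both are of vector type by Lemma \ref{product}(b). By Lemma \ref{product}(e) the group is $\SO(p)\times\SO(q)$, $\SO(3)\times\Spin(7)$ or $\SO(3)\times G_2$. The last one is excluded by Proposition \ref{G2}, and the others are in (P5).

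\smallskip
In all cases $V$ is polar. \qed

\subsection{Proof of Theorem \ref{main-2}}\label{proof-2}

We use the following theorem of Renegar \cite{Renegar}. Let $P(t,y)$ be a real homogeneous polynomial, monic in $t$, such that $P(\cdot,y)$ has only real roots for every $y$. Let $N(y)$ be the largest root. Then all faces of the convex cone $\{(t,y):t\geq N(y)\}$ are exposed.

For $x\neq0$ the origin is an interior point of $\Oh_x$, by irreducibility. The gauge $N_x(y):=\inf\{t>0:y\in t\,\Oh_x\}$ depends continuously on $(x,y)$. The set $\{(x,y):y\in\partial\Oh_x\}$ is semialgebraic, so it is described by sign conditions on finitely many polynomials $f_i(x,y)$. Its fibres have empty interior. Hence the product $q_x$ of those $f_i(x,\cdot)$ that are not identically zero vanishes on $\partial\Oh_x$. The degree of $q_x$ is bounded by a number $d$ independent of $x$.

Suppose that $\Oh_x$ is a spectrahedron. Since the origin is interior, we can write $\Oh_x=\{y:I-A(y)\succeq0\}$ with $A$ linear \cite{HV}. Let $p$ be the product of the distinct irreducible factors of $\det(I-A(y))$ that divide $q_x$, normalized by $p(0)=1$. Every other factor is prime to $q_x$, so it vanishes only on a nowhere dense subset of $\partial\Oh_x$. Therefore $p$ vanishes on $\partial\Oh_x$. The homogeneous polynomial $P_x(t,y):=t^dp(y/t)$ is monic in $t$, and its nonzero roots are eigenvalues of $A(y)$. So all its roots lie in the real interval $[-N_x(-y),N_x(y)]$, and $N_x(y)$ is one of them.

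Now let $x_j\to x\neq0$, with every $\Oh_{x_j}$ a spectrahedron. The bound on the roots shows that the $P_{x_j}$ are bounded, so a subsequence converges. The limit is monic in $t$, has only real roots, and its largest root is $N_x(y)$. By Renegar's theorem all faces of $\Oh_x$ are exposed.

By Theorem \ref{main} some orbitope $\Oh_x$ has a non-exposed face. This $x$ therefore has a neighbourhood in which no orbitope is a spectrahedron. \qed

\section{Final remarks}

Theorem \ref{main} concerns all the orbitopes of a representation together. It does not classify single orbitopes, and a non-polar representation may contain some spectrahedral ones. For example $\SU(r)\times\SU(r)$ and $\U(r)\times\U(r)$ have the same orbits on matrices of rank one.

For a reducible representation of a connected group, the theorem shows that facial exposedness forces every irreducible summand to be polar. This condition is not sufficient, and a facially exposed representation need not itself be polar. We do not classify the reducible case in general. Both phenomena can be seen for the orthogonal groups, where the answer is complete.

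\begin{teo}
Let $V$ be any real representation of $\SO(n)$, $n\geq9$. The following conditions are equivalent.
\begin{enumerate}
\item Up to trivial summands, $V$ is $\Lambda^2\R^n$, or $S^2_0\R^n$, or a sum of copies of $\R^n$.
\item Every orbitope in $V$ is a spectrahedron.
\item Every face of every orbitope in $V$ is exposed.
\end{enumerate}
\end{teo}
\begin{proof}
The orbit of a tuple of vectors spanning an $l$-dimensional subspace of $\R^n$ is linearly isomorphic to the orbit of an orthonormal $l$-frame. The latter is also an orbit of the polar representation of $\SO(n)\times\SO(l)$ on $\R^n\otimes\R^l$. So (a) implies (b) by \cite{KS}, and (b) implies (c).

Assume (c). By \S\ref{proof} every nontrivial irreducible summand is listed in \S\ref{polar}. The spin representations do not descend to $\SO(n)$, so each summand is $\R^n$, $\Lambda^2\R^n$ or $S^2_0\R^n$. It remains to exclude $V_1\oplus V_2$, where $V_1$ is one of these three and $V_2$ is one of the last two.

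Let $a\in V_1$ be $e_1$, $e_1\wedge e_2$ or $e_1e_1^T-I/n$ respectively. Then $K_a$ contains the group $\SO(n-2)$ fixing $e_1$ and $e_2$. Moreover $\sx\xi e_j,e_1\xs=0$ for $\xi\in\liek_a$ and $j\geq3$. Choose $b,u\in V_2$ and $S\subset\SO(n-2)$ as follows:
\[
\begin{array}{c|c|c|c}
V_2&b&u&S\\ \hline
\Lambda^2\R^n&e_3\wedge e_4&e_1\wedge e_3&\SO(2)\times\SO(n-4)\\
S^2_0\R^n&e_3e_3^T-I/n&e_1(e_3+e_4)^T+(e_3+e_4)e_1^T&\operatorname{S}(\operatorname{O}(1)\times\operatorname{O}(n-3))
\end{array}
\]
Condition (a) of Proposition \ref{two-step} is immediate. Let $\beta_2$ be the $V_2$-component of an $S$-fixed vector orthogonal to $\liek\cdot u$. In the first case $\beta_2$ is a combination of $e_1\wedge e_2$ and $b$. Since $b\in\liek\cdot u$, it is a multiple of $e_1\wedge e_2$. In the second case $\beta_2=\operatorname{diag}(B,d_3,d_4I_{n-3})$ with $B$ of size $2$, and $\beta_2$ commutes with $u$. This gives $d_3e_1=Be_1=d_4e_1$. In both cases $\beta_2$ is fixed by $\SO(n-2)$. So condition (b) holds for any $t\in\SO(n-2)$ that moves $b$, and $V_1\oplus V_2$ is not facially exposed.
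\end{proof}

\end{document}
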